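\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\cc}{{\mathcal C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A gap in the lengths of cyclic MDS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
By the recent proof of the linear MDS conjecture, a nontrivial simple-root cyclic MDS code over $\Ff_q$ has length $n\le q+1$. We go below this bound when the dimension or the redundancy is three. Let $p$ be the characteristic and suppose that $n\ne q\pm1$. We prove that $n\le s(q+1)/(s+1)$, where $s$ is the $p$-part of $(n-1)(2n-1)$, or $s=3$ if that part is trivial. The bound is attained for infinitely many $q$. It gives the complete list of lengths above $3(q+1)/4$ when $q=p$ or $q=p^2$. For even $q$ it gives $n+n^{3/4}<q+1$, unless $n=q-\sqrt q+1$. The proof compares the monomials permitted in Segre's envelope with an explicit expansion of the tangent form. We also record the exact maximum length in every dimension.
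\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $q$ be a power of a prime $p$. A linear code of length $n$ and dimension $k$ over $\Ff_q$ is an $[n,k]_q$ \emph{MDS code} if its minimum distance is $n-k+1$. It is \emph{nontrivial} if $2\le k\le n-2$, and \emph{cyclic} if it is invariant under the cyclic shift of coordinates. We deal only with \emph{simple-root} cyclic codes, so $\gcd(n,q)=1$ throughout.

The MDS conjecture asserts that nontrivial MDS codes have $n\le q+1$, apart from some codes of length $q+2$ in characteristic two. After the work of Ball \cite{Ball} on prime fields and of Fan \cite{Fan} on a linear range of dimensions, Chen, Huang, Wu and Zhang \cite{CHWZ} have given a proof for all fields and dimensions.

The cyclic case had been approached directly by Luo, Cao, Li and Li \cite{LCLL} and, for irreducible codes, by Zhang \cite{Zhang}. The main theorem of \cite{LCLL} gives $n\le q+1$ if $\gcd(n,q^2-1)>2$, and also if $k$ is even and $\gcd(n,q^2-1)>1$. Its proof shows more: $n$ divides $q-1$ or $2(q+1)$, and so
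\begin{equation}\label{eq:gap}
n=q\pm1\qquad\text{or}\qquad n\le \tfrac23(q+1).
\end{equation}
Such a gap does not follow from the MDS conjecture. We ask whether it survives when the arithmetic hypothesis is removed.

In dimension two it does, since there $n$ always divides $q-1$ or $q+1$. In dimension three it can fail. For square $q$, Kestenband \cite{Kestenband} found plane arcs with $q-\sqrt q+1$ points. They are orbits of subgroups of a Singer group \cite{BS,FHT}, and they give cyclic MDS codes when $\sqrt q\not\equiv2\pmod3$. Cyclic plane arcs were studied by Storme and Van Maldeghem \cite{SVM}, and the algebraic envelopes of those of Singer type by Cossidente and Korchm\'aros \cite{CK}, Giulietti \cite{Giulietti} and Pasticci \cite{Pasticci}.

General results on arcs also limit the possible lengths. For prime $q$, Voloch \cite{Voloch} showed that a plane arc with more than $44q/45+8/9$ points lies on a conic. This gives a gap with the constant $44/45$. For non-prime $q$, the general bounds surveyed in \cite{BLplanar,BLsurvey} lie within $O(\sqrt{pq})$ of $q$.

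Our main theorem holds over every finite field and makes no assumption on $\gcd(n,q^2-1)$.

\begin{thm}\label{thm:A}
Let $\cc$ be a nontrivial $[n,k]_q$ cyclic MDS code with $k\in\{3,n-3\}$ and $n\ne q\pm1$. If $p\nmid(n-1)(2n-1)$, put $s=3$. Otherwise let $s$ be the largest power of $p$ dividing $(n-1)(2n-1)$. Then
\[
n\le\frac{s}{s+1}\,(q+1).
\]
\end{thm}

For the Kestenband codes we have $s=\sqrt q$, and $n$ is the integer part of the right-hand side. Thus the bound is attained for infinitely many $q$. It also isolates these lengths from all others.

\begin{thm}\label{thm:B}
Let $n\ge5$ and $k\in\{3,n-3\}$.
\begin{enumerate}
\item Let $q\in\{p,p^2\}$ and $n>3(q+1)/4$. An $[n,k]_q$ cyclic MDS code exists if and only if either $n=q\pm1$, or
\[
q=p^2,\qquad p\not\equiv2\pmod 3,\qquad n=p^2-p+1.
\]
\item Let $q$ be even. If an $[n,k]_q$ cyclic MDS code exists, then $n=q\pm1$, or $n=q-\sqrt q+1$, or $n+n^{3/4}<q+1$.
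\end{enumerate}
\end{thm}

For example, there are cyclic $[133,3]_{163}$ codes, and none of them is MDS. Here $n<44q/45$ and $\gcd(n,q^2-1)=1$, so neither \cite{Voloch} nor \eqref{eq:gap} applies.

The maximum length of a cyclic MDS code of prescribed dimension is left open in \cite{LCLL}. For completeness we record the answer. It follows from \cite{CHWZ} and classical facts on the lengths $q\pm1$, for which see \cite{KS,MS}.

\begin{thm}\label{thm:C}
Let $k\ge2$. Put $n_0=q-1$ if $q$ is odd and $k$ is even, and $n_0=q+1$ otherwise. A nontrivial cyclic MDS code of dimension $k$ over $\Ff_q$ exists if and only if $k\le n_0-2$, and the maximum length of such a code is $n_0$.
\end{thm}

The proof of Theorem~\ref{thm:A} starts from Segre's envelope of an arc \cite{Segre}. As in \cite{CK,Giulietti}, we use its invariance under the cyclic group, which excludes most monomials from its equation. The new step is to expand the tangent form in closed form at a non-rational point and to compare the result with the few monomials that remain. No estimate for rational points on curves is needed, and Theorems~\ref{thm:A} and~\ref{thm:B} are independent of \cite{CHWZ}. We do not prove a gap for $4\le k\le n-4$.

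After the preliminaries in Section~\ref{sec:prelim}, Section~\ref{sec:proofA} is devoted to Theorem~\ref{thm:A} and Section~\ref{sec:proofB} to Theorems~\ref{thm:B} and~\ref{thm:C}. Section~\ref{sec:conclusion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $K$ be an algebraic closure of $\Ff_q$. We denote by $H$ the group of $n$th roots of unity in $K$, and fix a generator $\beta$ of $H$. We write $\Zz_n$ for the integers modulo $n$.

\subsection{Linear MDS codes}

We need the following standard facts and the theorem of \cite{CHWZ}.

\begin{lem}[{\cite[Chapter 11]{MS}}]\label{lem:mds}
An $[n,k]_q$ code is MDS if and only if any $k$ columns of a generator matrix are independent. The dual of an MDS code is MDS. A nontrivial MDS code has $k\le q-1$, and it has $n\le q+2$ if $k=3$, with equality only for even $q$.
\end{lem}

\begin{lem}[{\cite[Theorem 1.1]{CHWZ}}]\label{lem:CHWZ}
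An $[n,k]_q$ MDS code with $2\le k\le q$ has $n\le q+1$, unless $q$ is even, $k\in\{3,q-1\}$ and $n=q+2$.
\end{lem}

Lemma~\ref{lem:CHWZ} is used only for Theorem~\ref{thm:C}. Note that $\gcd(n,q)=1$ excludes $n=q$, and excludes $n=q+2$ when $q$ is even.

\subsection{Cyclic codes}

For $d\in\Zz_n$ put $\bv_d=(\beta^{dj})_{j\in\Zz_n}$. The $K$-span of a $k$-dimensional cyclic code has a basis $\{\bv_d:d\in D\}$ for a unique $k$-subset $D$ of $\Zz_n$. Following \cite{LCLL}, we call $D$ the \emph{Fourier support}. The sets that occur for codes over $\Ff_q$ are exactly those with $qD=D$. The code is MDS if and only if no nonzero vector of its $K$-span has $k$ zero coordinates.

\begin{lem}\label{lem:RS}
Let $2\le k\le n-2$. An $[n,k]_q$ cyclic MDS code exists if $n=q-1$. It also exists if $n=q+1$ and either $k$ is odd or $q$ is even.
\end{lem}
\begin{proof}
By the Vandermonde determinant, it suffices to find a set $D$ of $k$ consecutive residues with $qD=D$. For $n=q-1$ any such set will do. For $n=q+1$ we need $D=-D$. Take the interval centred at $0$ if $k$ is odd. If $k$ and $q$ are even, then $n$ is odd and we take the interval centred at $n/2$.
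\end{proof}

\subsection{Forms on a union of lines}

The next interpolation lemma is the usual tool for constructing Segre's envelope.

\begin{lem}\label{lem:glue}
Let $L_1,\dots,L_n$, with $n\ge3$, be linear forms on $K^3$, any three of which are independent. Put $V_i=\ker L_i$. Let $G_i$ be a form of degree $e$ on $V_i$, and suppose that $G_i=G_j$ on $V_i\cap V_j$ for all $i,j$. Then some form of degree $e$ on $K^3$ restricts to $G_i$ on every $V_i$.
\end{lem}
\begin{proof}
Suppose that $G$ has the required restrictions to $V_1,\dots,V_{i-1}$. The binary form $G_i-G|_{V_i}$ vanishes on the $i-1$ distinct one-dimensional spaces $V_i\cap V_j$ with $j<i$. It is therefore the restriction of $L_1\cdots L_{i-1}G'$ for some form $G'$, where $G'=0$ if $e<i-1$. Add this product to $G$ and continue.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}

\subsection{Auxiliary lemmas}

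We first reduce to a single family of arcs.

\begin{defn}\label{def:singer}
Let $5\le n\le q$ and put
\[
u=q+1-n .
\]
We call $n$ a \emph{Singer length} for $q$ if $n\mid q^2+q+1$ and any three of the vectors
\[
\ba_h=(1,h,h^u),\qquad h\in H,
\]
are linearly independent.
\end{defn}

\begin{lem}\label{lem:reduce}
Suppose that a nontrivial $[n,3]_q$ cyclic MDS code exists. Then one of the following holds:
\begin{enumerate}
\item $n$ divides $q-1$ or $2(q+1)$, and \eqref{eq:gap} holds;
\item $n$ is a Singer length for $q$, and $3\nmid n$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:mds} and $\gcd(n,q)=1$, we have $5\le n\le q+1$. Let $D=\{d_0,d_1,d_2\}$ be the Fourier support. The differences $d_i-d_j$ generate $\Zz_n$, since otherwise two columns of the matrix with rows $\bv_{d_0},\bv_{d_1},\bv_{d_2}$ would be proportional. Multiplication by $q$ permutes $D$, and we distinguish three cases.

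If it fixes each element, then $n\mid q-1$.

Suppose that it fixes $d_0$ and interchanges $d_1$ and $d_2$. Put $d=d_1-d_0$. Then $d_2-d_0=qd$, so $d$ is a unit and $n\mid q^2-1$. The vector $\bv_{d_2}-\bv_{d_1}$ has exactly $\gcd(q-1,n)$ zero coordinates. Hence $\gcd(q-1,n)\le2$ and $n\mid2(q+1)$, as in \cite{LCLL}. In both cases so far, \eqref{eq:gap} follows from $n\le q+1$.

Finally suppose that $d_1=qd_0$, $d_2=qd_1$ and $d_0=qd_2$. With $d=(q-1)d_0$, the three cyclic differences are $d$, $qd$ and $q^2d$. Thus $d$ is a unit. The differences sum to zero, so $n\mid q^2+q+1$, and in particular $n\ne q+1$. We have $D=d_0+d\{0,1,q+1\}$, so column $j$ is proportional to $\ba_h$ with $h=\beta^{dj}$. Therefore $n$ is a Singer length. If $3\mid n$, then $q\equiv1\pmod3$, which is impossible because $q-1$ is a unit modulo $n$.
\end{proof}

For the rest of this subsection, $n$ is a Singer length for $q$ and $u$ is as in Definition~\ref{def:singer}. Put
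\[
\gamma=1\ \text{ if $p=2$},\qquad \gamma=2\ \text{ if $p$ is odd}.
\]
For $h\in H$ define
\[
L_h=X_0+hX_1+h^uX_2,\qquad V_h=\ker L_h,\qquad F_h=\prod_{g\in H\setminus\{h\}}L_g,
\]
and let
\[
W=X_1^{q+1}-X_0^qX_2 .
\]
Parts (1) and (2) below are a form of Segre's lemma of tangents \cite{Segre}. We give the proof because we need this particular normalization.

\begin{lem}\label{lem:envelope}
The following statements hold.
\begin{enumerate}
\item The quotient $T_h=W/F_h$ restricts to a form of degree $u+1$ on $V_h$.
\item If $g\ne h$, then $T_h=-T_g$ on $V_h\cap V_g$.
\item There is a form $\Phi$ of degree $\gamma(u+1)$ which equals $T_h^\gamma$ on every $V_h$, and all of whose monomials $X_0^cX_1^aX_2^b$ satisfy
\begin{equation}\label{eq:weight}
a+ub\equiv\gamma u\pmod n .
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
For $x=(x_0,x_1,x_2)$ put $\theta(x)=(x_2^q,x_0^q,x_1^q)$. Modulo $n$ we have $q+1\equiv u$ and $uq+1\equiv0$. Hence
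\[
L_h(\theta(x))=hL_h(x)^q,
\]
and $\theta$ maps each $V_h$ to itself. Also, $W(x)$ is the first coordinate of the cross product $x\times\theta(x)$.

Let $g\ne h$ and let $P=\ba_h\times\ba_g$, which spans $V_h\cap V_g$. Then $\theta(P)=\lambda P$ for some $\lambda\in K$, so $W(P)=0$. Thus, on $V_h$, the form $W$ is divisible by each of the $n-1$ pairwise non-proportional factors of $F_h$. The quotient has degree $q+2-n=u+1$. This proves (1).

Choose $v\in V_h$ with $L_g(v)=1$. Then $v\times P=L_g(v)\ba_h-L_h(v)\ba_g=\ba_h$. For an indeterminate $\varepsilon$ we have $\theta(P+\varepsilon v)=\lambda P+\varepsilon^q\theta(v)$. Consequently
\[
W(P+\varepsilon v)\equiv\lambda\varepsilon,\qquad
F_h(P+\varepsilon v)\equiv\pi\varepsilon\pmod{\varepsilon^2},
\]
where $\pi=\prod_{f\in H\setminus\{g,h\}}L_f(P)\ne0$. So $T_h(P)=\lambda/\pi$. If instead $v\in V_g$ and $L_h(v)=1$, then $v\times P=-\ba_g$, and the same computation gives $T_g(P)=-\lambda/\pi$. This proves (2).

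Since $(-1)^\gamma=1$ in $K$, Lemma~\ref{lem:glue} gives a form $\Phi_0$ of degree $\gamma(u+1)$ equal to $T_h^\gamma$ on every $V_h$. For $g\in H$ let $\tau_g(x)=(x_0,gx_1,g^ux_2)$. Then
\[
L_{h/g}\circ\tau_g=L_h,\qquad F_{h/g}\circ\tau_g=F_h,\qquad W\circ\tau_g=g^uW .
\]
So $T_{h/g}\circ\tau_g=g^uT_h$ on $V_h$, and $g^{-\gamma u}\Phi_0\circ\tau_g$ has the same restrictions as $\Phi_0$. The same is true of the average
\[
\Phi=\frac1n\sum_{g\in H}g^{-\gamma u}\,\Phi_0\circ\tau_g ,
\]
in which only the monomials satisfying \eqref{eq:weight} survive.
\end{proof}

We now expand $T_1$ along the parametrization $x(z)=(1-z,-1,z)$ of the line $L_1=0$. All congruences modulo powers of $z$ are taken in $K[[z]]$. Put
\[
N=\lceil n/u\rceil,\qquad y=z(1-z)^{u-1},\qquad \Theta=(1-z)^{u-1}(1-uz).
\]
For an integer $b$, the inequality $b<N$ is equivalent to $bu<n$. Note also that $y\equiv z\pmod{z^2}$, so that $K[[z]]=K[[y]]$.

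\begin{lem}\label{lem:expand}
We have $nT_1(x(z))\equiv(1-z)\Theta\pmod{z^N}$.
\end{lem}
\begin{proof}
Let $R(X)=1+X+\dots+X^{u-1}$. We claim that
\begin{equation}\label{eq:product}
\prod_{h\in H}\bigl(1-R(h)z\bigr)\equiv(1-z)^n\pmod{z^N}.
\end{equation}
The coefficients on the left are symmetric polynomials, with integer coefficients, in the roots of $X^n-1$. So it suffices to prove the claim for the complex $n$th roots of unity. For $1\le j<N$, the polynomial $R^j$ has constant term $1$ and degree $j(u-1)<n$. Hence $\sum_hR(h)^j=n$. These are also the power sums of $n$ copies of $1$, and Newton's identities give \eqref{eq:product}.

For $h\ne1$ we have $L_h(x(z))=(1-h)(1-R(h)z)$. Since $\prod_{h\ne1}(1-h)=n$ and $R(1)=u$, it follows that
\[
F_1(x(z))\equiv\frac{n(1-z)^n}{1-uz}\pmod{z^N}.
\]
Moreover $W(x(z))=1-z+z^{q+1}$ and $(1-z)^{-n}=(1-z)^{u-1}/(1-z^q)$. As $N\le n\le q$, the lemma follows.
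\end{proof}

Comparing this expansion with \eqref{eq:weight} gives the key restriction.

\begin{lem}\label{lem:key}
Suppose that $n>(\gamma+1)u$. Then there is a polynomial $Q$ over $K$ of degree at most $\gamma$ such that
\begin{equation}\label{eq:key}
\Theta^\gamma\equiv Q(y)\pmod{z^N}.
\end{equation}
\end{lem}
\begin{proof}
Let $X_0^cX_1^aX_2^b$ be a monomial of $\Phi$ with $b<N$. Since $0\le a\le\gamma(u+1)-b$, we have
\[
-n<a+ub-\gamma u\le\gamma+b(u-1)\le u\max\{b,\gamma\}<n .
\]
By \eqref{eq:weight}, $a+ub=\gamma u$. Therefore $b\le\gamma$ and $c=\gamma+b(u-1)$. The value of the monomial at $x(z)$ is then $\pm(1-z)^\gamma y^b$. The monomials with $b\ge N$ vanish modulo $z^N$. Hence
\[
T_1(x(z))^\gamma=\Phi(x(z))\equiv(1-z)^\gamma Q_0(y)\pmod{z^N}
\]
with $\deg Q_0\le\gamma$. By Lemma~\ref{lem:expand} we may take $Q=n^\gamma Q_0$.
\end{proof}

It remains to determine when \eqref{eq:key} can hold.

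\begin{lem}\label{lem:digits}
Suppose that $n>(\gamma+1)u$, and let $\sigma$ be the largest power of $p$ dividing $u(2u-1)$. Then $\sigma\ge n/u$.
\end{lem}
\begin{proof}
We first show that $\sigma>1$. If $p=2$, then $n$ is odd and so $u$ is even. Let $p$ be odd, so that $N\ge4$. Consider the derivation $\delta=(1-z)\,d/dz$. Since $y=(1-z)^{u-1}-(1-z)^u$, we have $\delta y=\Theta$, and the constant term of $\delta^jy$ is
\[
y_j=(1-u)^j-(-u)^j .
\]
Apply $\delta$ to \eqref{eq:key} and divide by the unit $2\delta y$. This gives $\delta^2y\equiv Q'(y)/2\pmod{z^3}$. If $c$ is the quadratic coefficient of $Q$, two further applications give
\[
\delta^3y\equiv c\,\delta y\pmod{z^2},\qquad \delta^4y\equiv c\,\delta^2y\pmod z .
\]
As $y_1=1$, we obtain $y_4=y_2y_3$ in $K$. On the other hand,
\[
y_4-y_2y_3=(1-2u)\bigl((1-2u+2u^2)-(1-3u+3u^2)\bigr)=u(1-u)(1-2u).
\]
Since $1-u\equiv n\not\equiv0\pmod p$, we conclude that $p\mid u(2u-1)$.

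Thus $\sigma\ge p>\gamma$ in every characteristic. Assume that $\sigma<N$. By \eqref{eq:key}, the coefficient of $y^\sigma$ in $\Theta^\gamma\in K[[y]]$ is then zero. We compute this coefficient in the two possible cases.

Suppose that $p\mid u$, and write $u=\sigma w$ with $p\nmid w$. Then
\[
\Theta=(1-z)^{u-1}=y+(1-z^\sigma)^w\equiv1+y-wy^\sigma\pmod{y^{\sigma+1}} .
\]
The coefficient of $y^\sigma$ in $\Theta^\gamma$ is $-\gamma w\ne0$.

Suppose that $p\mid2u-1$, so that $\gamma=2$. Write $2u-1=\sigma w$ with $p\nmid w$. In $K$ we have $u=1/2$, and so $(1-uz)^2-z^2/4=1-z$. Hence
\[
\Theta^2=\frac{y^2}4+(1-z)^{2u-1}\equiv1+\frac{y^2}4-wy^\sigma\pmod{y^{\sigma+1}} .
\]
The coefficient of $y^\sigma$ is $-w\ne0$.

Both cases are impossible, so $\sigma\ge N\ge n/u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

The dual of a cyclic MDS code is cyclic and MDS, so we may assume that $k=3$. We have $s\ge2$, and $s\ge3$ if $p$ is odd. In case (1) of Lemma~\ref{lem:reduce},
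\[
n\le\tfrac23(q+1)\le\frac{s}{s+1}(q+1).
\]
Otherwise $n$ is a Singer length, and the required inequality is equivalent to $n\le su$. Since $s\ge\gamma+1$, we may assume that $n>(\gamma+1)u$. Then $3u<q+1$, so $u$ and $2u-1$ lie strictly between $0$ and $q$. From
\[
n-1=q-u,\qquad 2n-1=2q-(2u-1)
\]
we see that $(n-1)(2n-1)$ and $u(2u-1)$ have the same $p$-part $\sigma$. Lemma~\ref{lem:digits} gives $\sigma\ge n/u>1$. Hence $s=\sigma$ and $n\le su$. \qed

\section{Proof of Theorems~\ref{thm:B} and~\ref{thm:C}}\label{sec:proofB}

\subsection{Auxiliary lemmas}

We begin with the arithmetic of Singer lengths.

\begin{lem}\label{lem:arith}
Let $n$ be a Singer length for $q$, and let $u=q+1-n$.
\begin{enumerate}
\item If $\sigma$ is a power of $p$ dividing $u$, then $u^2=q$ or $u^2>n\min\{\sigma^2,q\}$.
\item If $q=p^2$ and $n>3u$, then $p\nmid2u-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $u\equiv q+1\pmod n$, we have $u^2-u+1\equiv q^2+q+1\equiv0\pmod n$. Write $u^2-u+1=Mn$, where $M\ge1$. Then $u^2-q=(M-1)n$. The left side is divisible by $\min\{\sigma^2,q\}$, which is prime to $n$. This proves (1).

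For (2), suppose that $v=2u-1=pw$. Then $p$ is odd and $q\ge9$. We have $2n=2q+1-v$, and therefore
\begin{equation}\label{eq:M}
2M(2q+1-v)=v^2+3 .
\end{equation}
Multiplying by $1+v$ and using $q\mid v^2$, we get $2M\equiv3+3v\pmod q$. The inequality $n>3u$ gives $2n>3v+3$ and $v<q/2$. Hence
\[
0<2M=\frac{v^2+3}{2n}<3+3v<2q,
\]
and so $2M=3+3v-q$. Substituting this in \eqref{eq:M} and dividing by $q$ yields
\[
4w^2-7pw+2p^2=5,\qquad\text{that is,}\qquad (8w-7p)^2-17p^2=80 .
\]
This is impossible, because $80\equiv12$ is not a square modulo $17$.
\end{proof}

The next lemma describes the arcs of \cite{Kestenband,BS,FHT} as cyclic codes.

\begin{lem}\label{lem:kest}
Let $q=r^2$ with $r\not\equiv2\pmod3$, and let $n=r^2-r+1$. Then an $[n,3]_q$ cyclic MDS code exists.
\end{lem}
\begin{proof}
We have $n\mid q^2+q+1$ and $3\nmid n$, so $q-1$ is a unit modulo $n$. The set $D=\{1,q,q^2\}$ satisfies $qD=D$. Since $q+1\equiv r\pmod n$, it equals $1+(q-1)\{0,1,r\}$. So it suffices to show that any three of the vectors $(1,h,h^r)$, $h\in H$, are independent.

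Suppose that distinct $h_1,h_2,h_3$ give dependent vectors. Then $\lambda=(h_3-h_1)/(h_2-h_1)$ satisfies $\lambda^r=\lambda$. As $r^3\equiv-1\pmod n$,
\[
\lambda=\lambda^{r^3}=\frac{h_3^{-1}-h_1^{-1}}{h_2^{-1}-h_1^{-1}}=\lambda\,\frac{h_2}{h_3}.
\]
Since $\lambda\ne0$, this gives $h_2=h_3$, a contradiction.
\end{proof}

The following parity obstruction is known; see \cite{KS}.

\begin{lem}\label{lem:parity}
If $q$ is odd and $k$ is even, there is no nontrivial $[q+1,k]_q$ cyclic MDS code.
\end{lem}
\begin{proof}
Put $n=q+1$. The Fourier support satisfies $D=-D$ and has even size. So it contains both or neither of $0$ and $n/2$. In each case we find a nonzero vector with $k$ zeros in the $K$-span of the code.

If $D$ contains both, the vectors with $c_{-j}=c_j$ for all $j$ form a subspace of dimension $k/2+1$. A nonzero one vanishes at $j=\pm1,\dots,\pm k/2$. If $D$ contains neither, the vectors with $c_{-j}=-c_j$ for all $j$ form a subspace of dimension $k/2$. They all vanish at $0$ and $n/2$, and a nonzero one also vanishes at $j=\pm1,\dots,\pm(k/2-1)$.
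\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

By duality we may take $k=3$.

\medskip\noindent\textit{Part (1).}
The listed codes exist by Lemmas~\ref{lem:RS} and~\ref{lem:kest}. Conversely, suppose that a code exists with $n>3(q+1)/4$ and $n\ne q\pm1$. By Lemma~\ref{lem:reduce}, $n$ is a Singer length and $3\nmid n$. In particular $q\ge5$, so $p$ is odd. We have $n>3u$, and Lemma~\ref{lem:digits} gives $p\mid u(2u-1)$.

If $q=p$, this is impossible, because $0<u\le2u-1<p$. So $q=p^2$, and $p\mid u$ by Lemma~\ref{lem:arith}(2). Since $u^2<nq$, Lemma~\ref{lem:arith}(1) gives $u=p$. Thus $n=p^2-p+1$, and $3\nmid n$ means that $p\not\equiv2\pmod3$.

\medskip\noindent\textit{Part (2).}
Here $n$ is odd. Suppose that $n\ne q\pm1$. In case (1) of Lemma~\ref{lem:reduce}, $n$ is a proper divisor of the odd number $q-1$ or $q+1$. Then $n+n^{3/4}<2n<q+1$.

Now let $n$ be a Singer length. The number $s$ in Theorem~\ref{thm:A} is the $2$-part of $n-1=q-u$, which is that of $u$. The theorem gives $s\ge n/u$. If $u^2=q$, then $n=q-\sqrt q+1$. Otherwise Lemma~\ref{lem:arith}(1) gives
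\[
u^2>ns^2\ge n^3/u^2\qquad\text{or}\qquad u^2>nq\ge n^2 .
\]
In both cases $q+1-n=u>n^{3/4}$. \qed

\begin{rem}\label{rem:constant}
The constant $3/4$ in Theorem~\ref{thm:B}(1) cannot be replaced by a number below $2/3$. Take $q=11$, $n=8$ and $D=\{0,1,3\}$. Each $3\times3$ minor is a Vandermonde determinant times a sum of three distinct eighth roots of unity. In characteristic zero such a sum is nonzero, and the squared absolute values of its four conjugates have mean at most $3$. Its norm thus lies between $1$ and $9$, and is prime to $11$. So this code of length $2(q+1)/3$ is MDS.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:C}}

Consider a nontrivial $[n,k]_q$ cyclic MDS code. By Lemmas~\ref{lem:mds} and~\ref{lem:CHWZ} and $\gcd(n,q)=1$, either $n=q+1$ or $n\le q-1$. Lemma~\ref{lem:parity} then gives $n\le n_0$, and hence $k\le n_0-2$. Conversely, if $k\le n_0-2$, Lemma~\ref{lem:RS} provides a code of length $n_0$. \qed

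\section{Conclusion}\label{sec:conclusion}

For cyclic MDS codes of dimension or redundancy three and length $n\ne q\pm1$, we replaced the bound $n\le q+1$ by $n\le s(q+1)/(s+1)$. The new bound holds over every finite field and is attained by the Kestenband codes. Over fields of order $p$ or $p^2$, it leaves only the lengths $q\pm1$ and $q-\sqrt q+1$ above $3(q+1)/4$.

The natural full statement is the following: for some absolute constant $c<1$, every nontrivial cyclic MDS code with $n>c(q+1)$ has length $q\pm1$ or $q-\sqrt q+1$. We have not proved it. In dimension three our argument examines only the first $\lceil n/u\rceil$ coefficients of the tangent form, and for $q=p^f$ with $f\ge3$ these do not exclude lengths with $n\equiv1$ or $2n\equiv1$ modulo a sufficiently large power of $p$. For $4\le k\le n-4$, projection to a plane in general destroys the cyclic symmetry, and we know no substitute for Lemma~\ref{lem:expand}. The best constant in Theorem~\ref{thm:B}(1), which lies between $2/3$ and $3/4$, also remains to be found.

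\end{document}
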